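\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bE}{\ensuremath{\mathbf{E}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}

\title{Lopsidependency without the Witness Tree Lemma: \\ A short proof of the orderability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Harris (2016) gave a convergence criterion for the Moser-Tardos algorithm in terms of ``orderable'' sets of bad-events. It can hold even where Shearer's criterion fails. His proof extracts compressed witness trees from the execution log, follows them through time, bounds the probability that each one appears, and shows that none appears twice.

We give a shorter proof in which none of these steps is needed. We write down a nonnegative function of the current assignment and check that no resampling increases it in expectation. The check consists of pairing off the terms of a sum. We obtain the full theorem: the same criterion, the same bound for each bad-event, and the same freedom in choosing which event to resample.
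\end{abstract}

\section{Introduction}
We first recall the Moser-Tardos algorithm and the criterion of Harris \cite{harris}, and discuss what is known about its proof. Section~\ref{contrib-sec} describes our contribution. The complete proof is in Sections~\ref{tree-sec} and~\ref{potential-sec}.

\subsection{The Lov\'{a}sz Local Lemma and the Moser-Tardos algorithm}
The Lov\'{a}sz Local Lemma (LLL) \cite{lll} gives a local condition under which a finite family $\mathcal B$ of bad-events can be avoided simultaneously. In the \emph{variable-assignment setting}, the probability space $\Omega$ consists of independent discrete variables $X_1, \dots, X_n$, and each bad-event is \emph{atomic}: it demands particular values for some of the variables. We regard an atomic event $E$ as a partial assignment, that is, as the set of pairs $(i,j)$ for which it demands $X_i = j$. We say that $E$ \emph{involves} these variables $i$, and we write $P(E)$ for its probability under $\Omega$.

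The algorithm of Moser \& Tardos \cite{mt}, which we call MT, runs as follows.
\begin{enumerate}
\item[1.] Sample an assignment from $\Omega$.
\item[2.] As long as some bad-event is true, select one and \emph{resample} it: give the variables it involves fresh values drawn from $\Omega$.
\end{enumerate}
As in \cite[Section 2]{harris}, the selection rule is arbitrary, and may be randomized and depend on the whole past, but it cannot see values which have not yet been drawn.

\subsection{Lopsidependency and orderable sets}
For a pair $z = (i,j)$, write $z \sim E$ if $E$ demands a value other than $j$ for $X_i$. Two atomic events \emph{disagree}, written $E \sim E'$, if $z \sim E'$ for some $z \in E$. The Lopsided LLL (LLLL) of Erd\H{o}s \& Spencer \cite{es} needs to count only disagreeing bad-events as dependent. Harris found that MT converges under a condition which also records \emph{where} they disagree.

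\begin{Definition}[Orderability \cite{harris}]
A set $Y \subseteq \mathcal B$ is \emph{orderable} to an atomic event $E$ in the following two cases:
\begin{enumerate}
\item[(O1)] $Y = \{E\}$;
\item[(O2)] $Y$ can be listed as $B_1, \dots, B_s$, where $s \geq 0$, so that for every $k$ some $z \in E$ has $z \sim B_k$ and $z \not\sim B_1, \dots, z \not\sim B_{k-1}$.
\end{enumerate}
\end{Definition}

\begin{theorem}[{\cite[Theorem 1.2]{harris}}]
\label{main-thm}
In the variable-assignment setting, let $\mu: \mathcal B \rightarrow [0,\infty)$ satisfy
\begin{equation}
\label{crit}
\forall B \in \mathcal B \qquad \mu(B) \geq P(B) \sum_{\substack{\text{$Y$ orderable}\\ \text{to $B$}}} \ \prod_{B' \in Y} \mu(B').
\end{equation}
Then MT terminates with probability one, and each $B \in \mathcal B$ is resampled at most $\mu(B)$ times in expectation.
\end{theorem}

\subsection{Shearer's criterion and other analyses of MT}
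Shearer \cite{shearer} determined the best criterion that can be stated in terms of a dependency graph and the probabilities of the bad-events, and Kolipaka \& Szegedy \cite{ks} showed that MT converges in this region. Theorem~\ref{main-thm} is not a consequence of these results, since there are $k$-SAT instances which satisfy (\ref{crit}) and violate Shearer's criterion \cite{comparison}.

Much of the analysis of resampling algorithms has since been simplified. Achlioptas, Iliopoulos \& Sinclair \cite{ais} prove convergence by bounding a spectral radius; their main theorem is stated for a fixed priority order on the bad-events. Harris, Iliopoulos \& Kolmogorov \cite{hik} handle arbitrary selection rules by means of commuting transition matrices; their convergence criteria are stated in terms of a dependency graph. We know of no proof of Theorem~\ref{main-thm} other than the one in \cite{harris}.

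\subsection{Our contribution: a potential function}
\label{contrib-sec}
For each bad-event $B$ we construct a function $\Phi_B \geq 0$ of the current assignment. No resampling increases $\Phi_B$ in expectation, and resampling $B$ decreases it by a fixed amount. The theorem follows by comparing this amount with the initial mean of $\Phi_B$.

The function is a sum indexed by labeled trees. Trees whose sets of children are orderable come from \cite{harris}, which in turn builds on the witness trees of \cite{mt}. In our proof they are only an index set, and are never built from a run of the algorithm. Section~\ref{comparison-sec} says precisely what we borrow and what we avoid. Section~\ref{app-sec}, which is not needed for Theorem~\ref{main-thm}, recovers the two other results that \cite{harris} derives from witness trees.

\section{The variable-assignment LLLL}
Values of probability zero almost surely never occur. We delete them, together with the bad-events that demand them; this preserves (\ref{crit}). For an atomic event $E$ and a bad-event $B$, define
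$$
Z(E) = \sum_{\substack{\text{$Y$ satisfies}\\ \text{(O2) for $E$}}} \ \prod_{B' \in Y} \mu(B'), \qquad \qquad q(B) = \frac{P(B)}{1 - P(B)}.
$$
The empty set gives $Z(E) \geq 1$. Since $B \not\sim B$, condition (\ref{crit}) reads $\mu(B) \geq P(B) (\mu(B) + Z(B))$. Hence $P(B) < 1$ and
\begin{equation}
\label{crit2}
q(B) Z(B) \leq \mu(B).
\end{equation}
This is the last we see of case (O1).

The idea is as follows. A first guess for $\Phi_B$ is the indicator of $B$, which falls on average when $B$ is resampled. It can rise only when we resample some $C \sim B$. We cancel that rise by adding a multiple of the indicator of ``$B$ overwritten by $C$'', which falls at the same moment. The new terms need corrections of their own, and trees keep track of all of them.

\subsection{Trees and their assignments}
\label{tree-sec}
\begin{Definition}
Let $E$ be an atomic event. An \emph{$E$-tree} is a finite rooted tree, with the root labeled $E$ and the other nodes labeled by bad-events, in which the children of each node have distinct labels forming a set that satisfies (O2) for the label of that node. The \emph{weight} $w(\tau)$ of an $E$-tree $\tau$ is the product of $q(B)$ over the labels $B$ of its non-root nodes.
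\end{Definition}

\begin{proposition}
\label{weight-prop}
The total weight of all $E$-trees is at most $Z(E)$.
\end{proposition}
\begin{proof}
We show this for trees of height at most $h$, by induction on $h$. For $h = 0$ the total is $1$. A tree of height at most $h+1$ is given by a set $Y$ satisfying (O2) for $E$, and a $B$-tree of height at most $h$ for each $B \in Y$. So the total is at most $\sum_Y \prod_{B \in Y} q(B) Z(B)$, which is at most $Z(E)$ by (\ref{crit2}).
\end{proof}

Fix a linear order on $\mathcal B$. Identify each node with the sequence of labels leading to it from the root, and list the nodes in dictionary order. Then a node precedes its children, and adding a leaf does not disturb the order of the old nodes.

Now write the labels of $\tau$ one over another in this order, and call the resulting partial assignment $A(\tau)$. Thus \emph{each variable receives the value demanded by the last node that involves it}. For partial assignments $A$ and $C$, let $A \ominus C$ be $A$ with its demands on the variables of $C$ removed.

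\begin{lemma}[Insertion Lemma]
\label{insert-lemma}
Fix $E$ and $C \in \mathcal B$. To each $E$-tree $\tau$ with $A(\tau) \sim C$ we can add a leaf labeled $C$, obtaining an $E$-tree $\tau^+$, in such a way that the map $\tau \mapsto \tau^+$ is injective and
$$
A(\tau^+) = (A(\tau) \ominus C) \cup C.
$$
\end{lemma}
\begin{proof}
Let $D$ be the set of variables on which $A(\tau)$ and $C$ disagree. Let $v$ be the last node that involves a variable of $D$, say $i$. Then the label of $v$ contains the pair $z = (i,j) \in A(\tau)$, and $z \sim C$. No node after $v$ involves a variable of $D$, and in particular none is labeled $C$. Form $\tau^+$ by giving $v$ a new child $u$ labeled $C$.

The old children of $v$ come after $v$, so they do not involve $i$. We can therefore put $C$ at the end of their list in (O2), using $z$. So $\tau^+$ is an $E$-tree.

Since $u$ comes after $v$, it is the last node of $\tau^+$ labeled $C$. Deleting that node recovers $\tau$, so the map is injective.

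Finally, $u$ has no effect on variables outside $C$. A variable of $C$ receives its value either from $u$ or from an old node after $u$. In the second case the variable is not in $D$ and keeps its value from $A(\tau)$. Either way it has the value demanded by $C$.
\end{proof}

\subsection{The potential function}
\label{potential-sec}
For a partial assignment $A$ and a full assignment $x$, let $f_A(x) = 1/P(A)$ if $A$ is true on $x$, and $f_A(x) = 0$ otherwise. Define
$$
\Phi_E(x) = \sum_{\text{$E$-trees $\tau$}} w(\tau) \, f_{A(\tau)}(x).
$$
All terms are nonnegative, so we may regroup them and take expectations term by term. Each $f_A$ has mean $1$ under $\Omega$, so Proposition~\ref{weight-prop} gives
\begin{equation}
\label{initial}
\bE_{x \sim \Omega} [\Phi_E(x)] \leq Z(E).
\end{equation}

\begin{lemma}[Drift Lemma]
\label{drift-lemma}
Let $C \in \mathcal B$ be true on $x$, and let $x'$ be obtained from $x$ by resampling $C$. Then $\bE[\Phi_E(x')] \leq \Phi_E(x)$. If $C = E$, then $\bE[\Phi_E(x')] + 1/q(C) \leq \Phi_E(x)$.
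\end{lemma}
\begin{proof}
The variables of $C$ are drawn afresh and the others are unchanged, so for every $A$,
\begin{equation}
\label{step}
\bE[f_A(x')] = f_{A \ominus C}(x).
\end{equation}
Pair each tree $\tau$ such that $A(\tau) \sim C$ with the tree $\tau^+$ of Lemma~\ref{insert-lemma}. These pairs are disjoint, because the map is injective and $A(\tau^+) \not\sim C$.

Consider a pair, and let $R = A(\tau) \ominus C = A(\tau^+) \ominus C$. As $C$ is true on $x$, the event $A(\tau)$ is false on $x$. So the pair contributes
$$
w(\tau^+) f_{R \cup C}(x) = w(\tau) \, \frac{q(C)}{P(C)} \, f_R(x)
$$
to $\Phi_E(x)$. By (\ref{step}), it contributes $w(\tau) (1 + q(C)) f_R(x)$ to $\bE[\Phi_E(x')]$. The two amounts are equal, since $q(C)/P(C) = 1 + q(C)$.

Consider an unpaired tree $\tau$, and let $A = A(\tau)$. Here $A \not\sim C$, so $x$ already meets the demands of $A$ on the variables of $C$. Thus $A \ominus C$ is true on $x$ exactly when $A$ is, and $P(A \ominus C) \geq P(A)$. By (\ref{step}) we get $\bE[f_A(x')] \leq f_A(x)$.

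If $C = E$, the one-node tree is unpaired. Its contribution falls from $1/P(C)$ to an expected value of $1$, and $1/P(C) - 1 = 1/q(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Fix $B \in \mathcal B$. Let $x_t$ be the assignment after $t$ resamplings, and let $N_t$ count how many of these were of $B$; both stay constant once MT terminates. Condition on the past and on the event selected next. Lemma~\ref{drift-lemma} then shows that $\Phi_B(x_t) + N_t/q(B)$ is a supermartingale. By (\ref{initial}) and (\ref{crit2}),
$$
\bE[N_t] \leq q(B) \, \bE[\Phi_B(x_0)] \leq q(B) Z(B) \leq \mu(B).
$$
Now let $t \rightarrow \infty$. As $\mathcal B$ is finite, the total number of resamplings has finite expectation, so MT terminates with probability one.
\end{proof}

\subsection{Comparison to the witness tree proof}
\label{comparison-sec}
Several ingredients have counterparts in earlier work. Proposition~\ref{weight-prop} is the usual count of trees, as in \cite{mt,harris}. The assignment $A(\tau)$ plays the part of Harris's ``active values'', and a tree weight divided by the probability of the active values is the inductive bound in his Lemma~2.7. Our insertion map is analogous to the inverse of his rule for deleting a leaf. The induction in \cite{hik} also separates steps that remove a node from steps that can be ignored. Sums over witness trees have been used before as estimators for derandomizing MT \cite{mt,cgh}.

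The saving comes from summing over trees \emph{before} running the algorithm. The proof in \cite{harris} assigns a tree to each resampling by a backward scan of the log. It must then establish:
\begin{enumerate}
\item that active values are well defined for these trees (Proposition~2.3);
\item that the backward construction can be replayed forward in time (Proposition~2.5);
\item that the true assignment matches the active values throughout (Proposition~2.6);
\item the Witness Tree Lemma, by an induction over trees and starting states (Lemma~2.7);
\item that different resamplings receive different trees (Proposition~2.8).
\end{enumerate}
Lemmas~\ref{insert-lemma} and~\ref{drift-lemma} replace the scan and all five statements, and neither lemma refers to more than one step of MT. Two further choices remove case distinctions. The weights $q(B)$ absorb repeated resamplings of one event, so no node has a child with its own label. The dictionary order has no ties, so $A(\tau)$ is defined for every tree.

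The proof also gives slightly more than Theorem~\ref{main-thm}. In Lemma~\ref{insert-lemma} the old children of $v$ do not involve variable $i$ at all. So everything remains valid if (O2) is restricted to lists in which $B_1, \dots, B_{k-1}$ do not involve the variable of $z$. This can remove terms from (\ref{crit}). For $E = \{(1,0),(2,0)\}$, it removes the set consisting of $\{(1,1),(2,0)\}$ and $\{(1,0),(2,1)\}$.

\section{Applications}
\label{app-sec}
Besides Theorem~\ref{main-thm}, witness trees are used in \cite{harris} to bound the output distribution of MT and the number of rounds of a parallel algorithm. The potential function gives both bounds.

\subsection{The MT-distribution}
The following contains \cite[Theorem 4.4]{harris}, which refines a bound of Haeupler, Saha \& Srinivasan \cite{hss}.

\begin{theorem}
Under condition (\ref{crit}), an atomic event $E$ is true at some time during MT with probability at most $P(E) Z(E)$.
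\end{theorem}
\begin{proof}
We may assume $P(E) > 0$. The process $\Phi_E(x_t)$ is a nonnegative supermartingale with initial mean at most $Z(E)$. Whenever $E$ is true, the one-node tree alone contributes $1/P(E)$. Apply the maximal inequality for nonnegative supermartingales.
\end{proof}

\subsection{Bounding the number of rounds}
Suppose that a run of MT is divided into consecutive rounds $1, 2, \dots$, the round of each resampling being fixed before its new values are drawn. Suppose also that no bad-event stays true throughout a completed round without being resampled in it. The parallel algorithm of Harris simulates a run of this kind \cite[Proposition 3.4]{harris}. The next result therefore replaces his Propositions~3.5 and~3.6. We do not revisit the implementation of a single round.

\begin{theorem}
Suppose (\ref{crit}) holds with $\lambda P(B)$ in place of $P(B)$, where $\lambda > 1$. Then the probability of a resampling in round $r$ or later is at most $\lambda^{-r} \sum_{B \in \mathcal B} \mu(B)$.
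\end{theorem}
\begin{proof}
Redefine $q(C) = \lambda P(C)/(1 - \lambda P(C))$. Then (\ref{crit2}) and Proposition~\ref{weight-prop} still hold, and now $q(C)/P(C) = \lambda (1 + q(C))$. Fix $B$, and keep only the $B$-trees that arise from the one-node tree by repeated insertions. Say that $C$ \emph{touches} both trees of each pair $(\tau, \tau^+)$ that it forms among these, and that $B$ also touches the one-node tree. Every tree $\tau$ is touched by some bad-event $C_\tau \subseteq A(\tau)$: the last one inserted, or $B$ if there was none. Let $s(\tau)$ be the latest round in which an event touching $\tau$ has been resampled, or $0$ if there is no such round. We use the potential
$$
\sum_\tau \lambda^{s(\tau)} w(\tau) f_{A(\tau)}(x_t).
$$

If $A(\tau)$ is true just before a resampling in round $k$, then $s(\tau) \geq k-1$. Otherwise, no event disagreeing with $A(\tau)$ has been resampled since round $k-1$ began, and only such a resampling can turn $A(\tau)$ from false to true. So $C_\tau$ was true throughout round $k-1$ without being resampled, a contradiction.

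Now repeat the proof of Lemma~\ref{drift-lemma} for a resampling of $C$ in round $k$. A pair contributes at least $\lambda^{k-1} w(\tau) f_R(x) q(C)/P(C)$ beforehand. This equals its expected contribution $\lambda^k w(\tau) (1 + q(C)) f_R(x)$ afterward. Untouched terms do not increase in expectation. If $C = B$, the one-node term falls in expectation by at least $\lambda^{k-1}/P(B) - \lambda^k = \lambda^k/q(B)$.

Hence the sum of $\lambda^k$ over all resamplings of $B$, where $k$ is the round of the resampling, has expectation at most $q(B) Z(B) \leq \mu(B)$. Sum over $B$ and apply Markov's inequality.
\end{proof}

\end{document}
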